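\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{convention*}{Convention}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\xx}{\mathbf x}
\newcommand{\pp}{\mathbf p}
\newcommand{\mm}{\mathbf m}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\zero}{\mathbf 0}

\begin{document}
\title{Variations on Dirichlet's theorem by induction on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fishman and Simmons determined the exponents $(a,A)$ for which Dirichlet's
theorem in $\R^d$ remains true, up to a constant, with the error term
$q^{-a}Q^{-A}$. We give a short proof of their theorem by induction on $d$.
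Either a suitable ellipsoid contains a lattice point, which is the desired
approximation, or the point to be approximated lies near a rational
hyperplane, and we continue inside that hyperplane. The only result from the
geometry of numbers that we assume is Minkowski's convex body theorem. The
argument also covers error terms which are not powers, and approximations
restricted to a subgroup of finite index.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\in\N$, and give $\R^d$ the max norm $\|\cdot\|$. By Dirichlet's
theorem, a point $\xx\in\R^d$ can always be approximated to within
$q^{-1}Q^{-1/d}$ by a fraction $\pp/q$ whose denominator is at most a
prescribed bound $Q$. To ask which other error terms are possible, we use the
terminology of Fishman and Simmons \cite{FS}.

\begin{definition}
Let $\Psi:\N\times\N\to(0,\infty)$. The space $\R^d$ is \emph{uniformly
$\Psi$-approximable} if there is $Q_0\in\N$ with the following property: for
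every $\xx\in\R^d$ and every integer $Q\geq Q_0$, some
$(\pp,q)\in\Z^d\times\Z$ satisfies
\[
1\leq q\leq Q,\qquad \left\|\xx-\frac{\pp}{q}\right\|<\Psi(q,Q).
\]
The fraction $\pp/q$ need not be reduced. We write
$\Psi_{a,A}(q,Q)=q^{-a}Q^{-A}$.
\end{definition}

Dirichlet's theorem concerns the pair $(a,A)=(1,1/d)$. Davenport and Schmidt
\cite{DS} studied improvements of the constant for this pair, and Kleinbock
and Merrill \cite{KM} proved an analogue on spheres with the pair
$(1/2,1/2)$. The main theorem of \cite{FS} settles all pairs in $\R^d$:

\begin{theorem}[Fishman--Simmons]
\label{theoremFS}
For $d\in\N$, put
\[
f_d(a)=\begin{cases}
1-a & a\leq 0,\\
(1+a+\cdots+a^{d-1})^{-1} & 0\leq a\leq 1,\\
1+1/d-a & 1\leq a\leq 1+1/d,\\
0 & a\geq 1+1/d.
\end{cases}
\]
The following hold for all $(a,A)\in\R^2$.
\begin{itemize}
\item[(i)] For $A<f_d(a)$, the space $\R^d$ is uniformly
$\epsilon\Psi_{a,A}$-approximable for all $\epsilon>0$.
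\item[(ii)] For $A>f_d(a)$, it is uniformly $\kappa\Psi_{a,A}$-approximable
for no $\kappa>0$.
\item[(iii)] For $A=f_d(a)$, there are $0<\epsilon\leq\kappa<\infty$ such
that it is uniformly $\kappa\Psi_{a,A}$-approximable and is not uniformly
$\epsilon\Psi_{a,A}$-approximable.
\end{itemize}
\end{theorem}

The difficulty lies in finding $\kappa$ in (iii) when $0<a<1$. The proof in
\cite[\S2]{FS}, which is the only earlier one we know, constructs a sequence
of approximations by means of Dirichlet fundamental domains. It shows that
their error vectors are quantitatively independent, bounds the product of the
errors by a volume computation, bounds the denominators by counting integer
combinations, and then combines the resulting inequalities.

We replace all of these steps by an induction on $d$ which produces a single
approximation. The induction becomes possible once $(\pp,q)$ is required to
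lie in an arbitrary subgroup of finite index, as in part (ii) of the next
theorem.

\begin{theorem}
\label{theoremgeneral}
Let $d\in\N$. Let $\psi:[1,\infty)\to(0,1]$ be such that $\psi(t)$ is
nonincreasing and $t\psi(t)$ is nondecreasing, and put
\[
T_0=1,\qquad T_j=1/\psi(T_{j-1})\quad(j\geq1).
\]
\begin{itemize}
\item[(i)] There is $\xx\in\R^d$ such that $\|\xx-\pp/q\|\geq\psi(q)/2$ for
all $(\pp,q)\in\Z^d\times\Z$ with $1\leq q\leq T_d$.
\item[(ii)] For every $\xx\in\R^d$ and every subgroup
$\Lambda\leq\Z^d\times\Z$ of finite index $D$, there is $(\pp,q)\in\Lambda$
such that
\begin{equation}
\label{goal}
1\leq q\leq C_d D T_d,\qquad
\left\|\xx-\frac{\pp}{q}\right\|\leq C_d\,\psi(q).
\end{equation}
Here $C_d\geq1$ depends only on $d$.
\end{itemize}
\end{theorem}

Theorem \ref{theoremgeneral} is proved in Section \ref{sectionproof}. We first
deduce Theorem \ref{theoremFS} from it. The treatment of $A\neq f_d(a)$ and of
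$a\notin[0,1]$ follows \cite{FS}.

\begin{proof}[Proof of Theorem \ref{theoremFS}]
The ratio $\Psi_{a,A}/\Psi_{a,f_d(a)}=Q^{f_d(a)-A}$ tends to $\infty$ in case
(i) and to $0$ in case (ii), so both cases follow from (iii). Let $A=f_d(a)$.

Suppose that $0\leq a\leq1$. For real $R\geq1$, Theorem \ref{theoremgeneral}
applies to $\psi(t)=t^{-a}R^{-A}$. Here $T_j=R^A T_{j-1}^a$, so
\[
T_d=R^{A(1+a+\cdots+a^{d-1})}=R.
\]
Theorem \ref{theoremgeneral}(i) with $R=Q$ shows that we may take
$\epsilon=1/2$. For $Q\geq C_d$, Theorem \ref{theoremgeneral}(ii) with
$R=Q/C_d$ and $D=1$ gives $1\leq q\leq Q$ and
$\|\xx-\pp/q\|\leq C_d^{1+A}\Psi_{a,A}(q,Q)$. As $A\leq1$, we may take
$\kappa=2C_d^2$.

Suppose that $a<0$. Rounding with $q=Q$ gives an error of at most $1/(2Q)$,
while $\Psi_{a,A}(Q,Q)=1/Q$, so $\kappa=1$ works. For $q\leq Q$ we have
$\Psi_{a,A}\leq\Psi_{0,1}$, so $\epsilon=1/2$ works by the case $a=0$.

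Suppose that $a>1$. If $a\leq1+1/d$, then $\Psi_{a,A}\geq\Psi_{1,1/d}$ for
$q\leq Q$, and the case $a=1$ supplies $\kappa$. If $a>1+1/d$, then rounding
with $q=1$ shows that $\kappa=1$ works. In both ranges
$\Psi_{a,A}(q,Q)\leq q^{-1-1/d}$ for $q\leq Q$. Thus $\epsilon$ is supplied by
the classical existence of badly approximable vectors \cite{Perron}: there are
$\xx\in\R^d$ and $\epsilon>0$ such that
$\|\xx-\pp/q\|\geq\epsilon q^{-1-1/d}$ for all $\pp\in\Z^d$ and $q\in\N$.
\end{proof}

\begin{remark*}
For completeness, here is the usual norm argument for the last fact. Let
$\theta=2^{1/(d+1)}$ and $\xx=(\theta,\ldots,\theta^d)$. Put $p_0=q$ and
$r=\|q\xx-\pp\|$, where we may assume that $r\leq1$. As $\zeta$ runs over the
$(d+1)$st roots of unity, the numbers $\sum_{i=0}^d p_i(\zeta\theta)^{d-i}$
have a nonzero integer as their product, because $\theta$ is an algebraic
integer of degree $d+1$. Each is within $2dr$ of
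$q\theta^d\sum_{i=0}^d\zeta^i$, which vanishes unless $\zeta=1$. Hence
$1\leq(4d+2)q\,(2dr)^d$, as required.
\end{remark*}

The example proving Theorem \ref{theoremgeneral}(i) is that of \cite{FS},
without its divisibility conditions. Part (ii) uses a classical transference
lemma (Lemma \ref{lemmatransference}), a form of Khinchin's quantitative
Kronecker theorem \cite{Khinchin}. We include its short proof, which is the
standard projection argument; compare Lagarias, Lenstra, and Schnorr
\cite{LLS}. The general scheme of either finding a lattice point in a convex
body or passing to hyperplanes is familiar from Lenstra's work on integer
programming \cite{Lenstra}. Our contribution is the statement \eqref{goal} and
the observation that this scheme proves it.

\section{Proof of Theorem \ref{theoremgeneral}}
\label{sectionproof}

\begin{convention*}
We write $|\cdot|$ for the Euclidean norm, so that $\|\cdot\|\leq|\cdot|$.
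Lattices have full rank. The dual $\Gamma^*$ of a lattice $\Gamma$ consists of
the vectors $\ww$ such that $\ww\cdot\vv\in\Z$ for all $\vv\in\Gamma$; its
covolume is the reciprocal of that of $\Gamma$.
\end{convention*}

Since $T_1\geq1$ and $1/\psi$ is nondecreasing, we have
$1=T_0\leq T_1\leq T_2\leq\cdots$.

\begin{proof}[Proof of (i)]
Let $x_j=1/(2T_j)$ for $j=1,\ldots,d$. Given $1\leq q\leq T_d$, choose
$j\in\{1,\ldots,d\}$ with $T_{j-1}\leq q\leq T_j$. Then $0<qx_j\leq1/2$, so no
integer is closer to $qx_j$ than $0$ is. Therefore
\[
|x_j-p_j/q|\geq x_j=\psi(T_{j-1})/2\geq\psi(q)/2. \qedhere
\]
\end{proof}

For (ii), recall Minkowski's convex body theorem in the following form,
obtained by applying it to a cube: a lattice of covolume $\Delta$ in $\R^n$
contains a nonzero vector $\vv$ with $|\vv|\leq\sqrt n\,\Delta^{1/n}$.

\begin{lemma}
\label{lemmatransference}
Let $\Gamma\leq\R^n$ be a lattice such that $|\ww|\geq1$ for all nonzero
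$\ww\in\Gamma^*$. Then every point of $\R^n$ is within Euclidean distance
$n^2$ of $\Gamma$.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. Let $n\geq1$, and let $\Delta$ be the covolume of
$\Gamma$. Minkowski's theorem for $\Gamma^*$ gives $\Delta^{1/n}\leq\sqrt n$,
so Minkowski's theorem for $\Gamma$ gives a nonzero $\vv\in\Gamma$ with
$|\vv|\leq n$. The orthogonal projection of $\Gamma$ to $\vv^\perp$ is a
lattice in $\vv^\perp$, and its dual is $\Gamma^*\cap\vv^\perp$. By induction,
any point of $\R^n$ is within $(n-1)^2$ of a line $\uu+\R\vv$ with
$\uu\in\Gamma$. It is then within $(n-1)^2+n/2\leq n^2$ of $\uu+\Z\vv$.
\end{proof}

\begin{proof}[Proof of (ii)]
We use induction on $d$, starting from $d=0$. In that case $\Lambda=D\Z$ and
there is nothing to approximate, so we take $q=D$ and $C_0=1$.

Let $d\geq1$, and put $W=(d+1)^2$ and $C_d=\max(3W,dC_{d-1})$. Let
$\Gamma\leq\R^{d+1}$ be the image of $\Lambda$ under the invertible linear map
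\[
\Phi(\pp,q)=\left(\frac{T_d}{T_{d-1}}(\pp-q\xx),\ \frac{q}{DT_d}\right).
\]

\smallskip
\emph{Case 1: some $\Phi(\pp,q)\in\Gamma$ is within Euclidean distance $W$ of
$(\zero,2W)$.} The last coordinate gives $WDT_d\leq q\leq3WDT_d$. In
particular $q\geq T_{d-1}$, so the other coordinates give
\[
\|\pp-q\xx\|\leq W\,T_{d-1}/T_d=W\,T_{d-1}\psi(T_{d-1})\leq Wq\psi(q).
\]
Thus \eqref{goal} holds.

\smallskip
\emph{Case 2: there is no such point.} By Lemma \ref{lemmatransference}, there
is $\ww\in\Gamma^*$ with $0<|\ww|<1$. The nonzero linear form
$\ell=\ww\cdot\Phi$ takes integer values on $\Lambda$, and can be written as
\begin{equation}
\label{form}
\ell(\pp,q)=\mm\cdot(\pp-q\xx)+\beta q,\qquad
\|\mm\|<\frac{T_d}{T_{d-1}},\qquad |\beta|<\frac1{DT_d}.
\end{equation}
After dividing $\ell$ by a positive integer, we have $\ell(\Lambda)=\Z$. Note
that $\mm\neq\zero$: otherwise, since $(\zero,D)\in\Lambda$, the number
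$\beta D$ would be a nonzero integer of absolute value less than $1$. Permute
the coordinates of $\R^d$ so that $|m_d|=\|\mm\|$.

We now pass to the hyperplane $\ell=0$. The linear map
\[
(\pp,q)\mapsto(p_1,\ldots,p_{d-1},q,\ell(\pp,q))
\]
has determinant $\pm m_d$, so it carries $\Lambda$ to a subgroup of $\Z^{d+1}$
of index $D':=D|m_d|$. In particular $D'\geq1$. The last coordinate takes
every integer value on this subgroup, so
\[
\Lambda'=\{(p_1,\ldots,p_{d-1},q):(\pp,q)\in\Lambda,\ \ell(\pp,q)=0\}
\]
has the same index $D'$ in $\Z^{d-1}\times\Z$. Apply the induction hypothesis
to $\Lambda'$ and $(x_1,\ldots,x_{d-1})$, with the same function $\psi$. It
gives $(\pp,q)\in\Lambda$ with $\ell(\pp,q)=0$ and
\[
1\leq q\leq N:=C_{d-1}D'T_{d-1},\qquad
|x_i-p_i/q|\leq C_{d-1}\psi(q)\quad(i<d).
\]
The bound on $\mm$ in \eqref{form} gives $N\leq C_{d-1}DT_d$, so $q$ is in the
required range. Since $N\geq T_{d-1}$ and $N\geq q$, the bound on $\beta$
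gives
\[
\frac{|\beta|}{|m_d|}<\frac1{D'T_d}
=C_{d-1}\frac{T_{d-1}\psi(T_{d-1})}{N}
\leq C_{d-1}\psi(N)\leq C_{d-1}\psi(q).
\]
Finally, dividing the equation $\ell(\pp,q)=0$ by $qm_d$, we obtain
\[
\left|x_d-\frac{p_d}{q}\right|
\leq\sum_{i<d}\left|x_i-\frac{p_i}{q}\right|+\frac{|\beta|}{|m_d|}
\leq dC_{d-1}\psi(q).
\]
Thus \eqref{goal} holds in this case too.
\end{proof}

\end{document}
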